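\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\sbs}{\mathrm{SB}}
\newcommand{\refl}{\mathrm{REFL}}
\newcommand{\sd}{\mathrm{SD}}
\newcommand{\sg}{\sigma}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Strong boundedness without bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 46B03}

\begin{abstract}
We give a short proof of the theorem of Dodos and Ferenczi that the
separable reflexive spaces, and the spaces with separable dual, form
strongly bounded classes. An explicit formula places all members of
an analytic family in one space $C(K)$, and a single interpolation
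yields the universal space. Neither Zippin's theorem nor any
amalgamation theorem is used, and the embeddings are isometric.
\end{abstract}

\maketitle

\section{Introduction}

Given a class of Banach spaces, call $Y$ \emph{universal} for it if
each member of the class is isomorphic to a subspace of $Y$. One
would like $Y$ to belong to the class, but this may be impossible.
W.~Szlenk \cite{Sz} showed that a space universal for the separable
reflexive spaces never has separable dual, and J.~Bourgain
\cite{Bou} showed that such a space, if separable, contains a copy
of $C(2^\nn)$. B.~Bossard \cite{B2} developed these results within
descriptive set theory, regarding the closed subspaces of $C(2^\nn)$
as the points of a standard Borel space $\sbs$. In this setting,
S.~A.~Argyros and P.~Dodos \cite{AD} isolated the following property.

\begin{defn}
A class $\mathcal{C}\subseteq\sbs$ is strongly bounded if each
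analytic set $A\subseteq\mathcal{C}$ admits a universal space that
belongs to $\mathcal{C}$.
\end{defn}

They established it for reflexive spaces with a basis and for spaces
with a shrinking basis. P.~Dodos and V.~Ferenczi \cite{DF} then
proved that the class $\refl$ of all separable reflexive spaces and
the class $\sd$ of all spaces with separable dual are strongly
bounded. We give a direct proof of their theorem, in the isometric
form later obtained by O.~Kurka \cite{Ku2}.

\begin{thm}\label{main}
Let $A$ be an analytic subset of $\sbs$.
\begin{enumerate}
\item If $A\subseteq\refl$, then some separable reflexive space
contains an isometric copy of every $X\in A$.
\item If $A\subseteq\sd$, then some space with separable dual
contains an isometric copy of every $X\in A$.
\end{enumerate}
\end{thm}

The earlier proofs known to us all pass through spaces with bases.
In \cite{DF}, each $X\in A$ is first embedded in an interpolation
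space with a shrinking basis. This follows the proof of Zippin's
theorem \cite{Z} by N.~Ghoussoub, B.~Maurey and W.~Schachermayer
\cite{GMS}, and Bossard's work \cite{B1} is needed to show that the
new spaces form an analytic set. They are then glued together by the
theorem of \cite{AD}, which rests on $\ell_2$ Baire sums and, in the
reflexive case, on a second interpolation; see \cite{D1} for a full
account. Kurka keeps the first stage and substitutes his own
amalgamation theorem \cite{Ku1} for the second. The universal spaces
for classes of bounded Szlenk index in \cite{OSZ,FOSZ} also start
from Zippin's theorem.

We construct no intermediate spaces. For each $X\in A$ we choose a
sample point in every basic clopen subset of $2^\nn$. We index $A$
by a closed set of sequences $\sg\in\nn^\nn$, so that the first $n$
terms of $\sg$ approximately determine the samples, down to depth
$n$, of the unit ball of $X_\sg$. A vector $x\in X_\sg$ is then sent
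to the function whose value at a sequence $\tau$ is $x$ sampled at
the depth where $\tau$ leaves $\sg$. One pointwise estimate for these
functions (Lemma \ref{key}) gives both parts of the theorem.

Several ideas are borrowed. The choice of sample points is a version
of the selection in \cite{GMS}; bounding a Szlenk-type derivation to
make such choices Borel comes from \cite{B1} and \cite{D2}. Indexing
an analytic class by the branches of a tree is the starting point of
\cite{AD}. Our two final verifications follow the pattern of
\cite[Section 3]{Ku1}, and the remark that interpolation preserves
isometric copies is \cite[Lemma 4]{Ku2}. The simplification comes
from the embedding \eqref{T}, which needs no basis and only
approximate agreement between branches. Apart from textbook facts,
the only result used without proof for Theorem \ref{main} is the
interpolation lemma of \cite{DFJP}.

As in \cite{DF} and \cite{Ku2}, one deduces the following. The
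isomorphic form of (2) is due to E.~Odell and Th.~Schlumprecht
\cite{OS}.

\begin{cor}\label{cor}
{\rm(1)} For each $\xi<\omega_1$, the separable spaces of Szlenk
index at most $\xi$ embed isometrically in one space with separable
dual.

{\rm(2)} The separable uniformly convex spaces embed isometrically in
one separable reflexive space.
\end{cor}

\section{Preliminaries}

Banach spaces are real, $\nn=\{1,2,\dots\}$ and $\Delta=2^\nn$. For
$t\in2^{<\nn}$, let $|t|$ be its length and $[t]$ the set of its
extensions in $\Delta$. The initial segment of length $n\geq0$ of an
infinite sequence $a$ is $a|n$, and $a|\infty=a$.

Our reference for descriptive set theory is \cite{Ke}. A non-empty
analytic set is a continuous image of $\nn^\nn$, and Borel images of
analytic sets are analytic. A well-founded relation $\prec$ has the
rank function $\rho(u)=\sup\{\rho(v)+1:v\prec u\}$. The
\emph{boundedness theorem} \cite[Theorem 31.1]{Ke} says that
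$\sup\rho<\omega_1$ when $\prec$ is an analytic well-founded relation
on a Polish space.

Let $\kk$ be the space of compact subsets of $\Delta$, with the
Vietoris topology. Inclusion is a closed relation on $\kk$, and the
lexicographic minimum is continuous on $\kk\setminus\{\varnothing\}$.
Finite and countable intersections are Borel operations on $\kk$
\cite[Lemma 34.11]{Ke}.

\subsection{The space $\sbs$}
We fix a Polish topology inducing the Effros--Borel structure on
$\sbs$. The Kuratowski--Ryll-Nardzewski theorem
\cite[Theorem 12.13]{Ke} provides Borel maps $u_i:\sbs\to C(\Delta)$,
$i\in\nn$, such that $(u_i(X))_i$ is a dense sequence in the unit
ball $B_X$. Each $X\in\sbs$ defines a pseudometric on $\Delta$ by
\[
d_X(a,b)=\sup_{x\in B_X}|x(a)-x(b)|=\|(\delta_a-\delta_b)|_X\|_{X^*}.
\]
Its closed balls are closed in $\Delta$, and it is separable if
$X\in\sd$. Write $\diam_X$ for the corresponding diameter, with
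$\diam_X\varnothing=0$. The map $(X,F)\mapsto\diam_XF$ is Borel on
$\sbs\times\kk$, since $\diam_XF$ is the supremum over $i$ of the
oscillation of $u_i(X)$ on $F$.

\subsection{Interpolation}
Let $E$ be a Banach space and $W\subseteq B_E$ a non-empty symmetric
set. For $n\in\nn$, let $\|\cdot\|_n$ be the Minkowski functional of
$2^n\conv W+2^{-n}B_E$. The \emph{interpolation space} of $(E,W)$ is
\[
Y=\Big\{y\in E:\|y\|_Y=\Big(\sum_n\|y\|_n^2\Big)^{1/2}<\infty\Big\}.
\]

\begin{lem}[Davis, Figiel, Johnson, Pe\l czy\'nski
{\cite[Lemma 1]{DFJP}}]\label{dfjp}
The space $Y$ is complete and the inclusion $J:Y\to E$ is bounded.
The operator $J^{**}$ is injective; equivalently, $J^*$ has norm
dense range. If $\conv W$ is relatively weakly compact, then $Y$ is
reflexive.
\end{lem}

\section{Sampling an analytic class}

This section contains all the descriptive set theory in the proof.

\begin{prop}\label{sample}
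Let $A\subseteq\sd$ be analytic and non-empty. There are a closed set
$S\subseteq\nn^\nn$, a map $\sg\mapsto X_\sg$ from $S$ onto $A$, and
points $p^\sg_t\in[t]$ $(\sg\in S$, $t\in2^{<\nn})$ with the
following properties.
\begin{enumerate}
\item[(a)] $\lim_n d_{X_\sg}(p^\sg_{a|n},a)=0$ for all $\sg\in S$ and
$a\in\Delta$.
\item[(b)] If $\sg,\tau\in S$, $n\in\nn$ and $\sg|n=\tau|n$, then for
each $x\in B_{X_\sg}$ there is $x'\in B_{X_\tau}$ with
\[
|x(p^\sg_t)-x'(p^\tau_t)|\leq2^{1-n}\quad\text{whenever }|t|\leq n.
\]
\end{enumerate}
\end{prop}

Fix such a set $A$. For $X\in\sbs$, $k\in\nn$ and $F\in\kk$, put
\[
D_{X,k}(F)=F\setminus\bigcup\big\{[t]:\diam_X(F\cap[t])\leq1/k\big\}.
\]
This operation is increasing in $F$. It is Borel in $(X,F)$, being
the intersection over $t$ of sets equal to $F\setminus[t]$ or to $F$
according to a Borel condition. Define $D^0_{X,k}=\Delta$ and
$D^{\alpha+1}_{X,k}=D_{X,k}(D^\alpha_{X,k})$, and take intersections
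at limit ordinals. By induction, $X\mapsto D^\alpha_{X,k}$ is Borel
for each $\alpha<\omega_1$. The next lemma is essentially Bossard's
boundedness of the Szlenk index \cite{B2}; we include a proof.

\begin{lem}\label{bound}
There is $\xi<\omega_1$ such that $D^\xi_{X,k}=\varnothing$ for all
$X\in A$ and $k\in\nn$.
\end{lem}

\begin{proof}
Define an analytic relation on $\sbs\times\nn\times\kk$, comparing
only triples with the same first two entries, by
\[
(X,k,G)\prec(X,k,F)\iff X\in A\ \text{ and }\
\varnothing\neq F\subseteq D_{X,k}(G).
\]
Suppose it is not well-founded, so that
$\varnothing\neq F_i\subseteq D_{X,k}(F_{i+1})$ for some $X\in A$,
some $k$ and some sequence $(F_i)$. Let $F$ be the closure of
$\bigcup_iF_i$. The closed set $D_{X,k}(F)$ contains every $F_i$, so
it equals $F$. But countably many closed $d_X$-balls of radius
$1/(2k)$ cover $F$. By Baire's theorem one of them contains a
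non-empty set $F\cap[t]$, which $D_{X,k}$ removes. This is a
contradiction.

By the boundedness theorem, some $\xi<\omega_1$ exceeds all values of
the rank function of $\prec$. If $X\in A$ and
$D^\xi_{X,k}\neq\varnothing$, then the triples $(X,k,D^\alpha_{X,k})$,
$\alpha\leq\xi$, form a $\prec$-increasing chain. The last one then
has rank at least $\xi$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sample}]
\emph{The points.} List the sets $D^\alpha_{X,k}$ $(k\in\nn$,
$\alpha<\xi)$ as $F_1(X),F_2(X),\dots$, in an order independent of
$X$. Given $t$, start from the set $[t]$ and intersect it
successively with $F_1(X),\dots,F_{|t|}(X)$, skipping any step that
would make it empty. Let $p_t(X)\in[t]$ be the minimum of the
resulting set. Each map $p_t:\sbs\to\Delta$ is Borel.

Let $X\in A$, $a\in\Delta$ and $k\in\nn$. By Lemma \ref{bound} there
is $\alpha<\xi$ with $a\in D^\alpha_{X,k}\setminus
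D^{\alpha+1}_{X,k}$; say $D^\alpha_{X,k}=F_j(X)$. For all large
$n\geq j$ we have $\diam_X(F_j(X)\cap[a|n])\leq1/k$, and $[a|n]$
misses those of $F_1(X),\dots,F_j(X)$ that do not contain $a$. For
$t=a|n$, the first $j$ steps of the construction therefore retain
$a$, and step $j$ is not skipped. So $a$ and $p_{a|n}(X)$ both lie in
$F_j(X)\cap[a|n]$. As $k$ was arbitrary,
\begin{equation}\label{conv}
\lim_n d_X(p_{a|n}(X),a)=0.
\end{equation}

\emph{The indexing.} Record the rounded samples of $B_X$ in the set
\[
c_n(X)=\Big\{\big(\lfloor2^n\,u_i(X)(p_t(X))\rfloor\big)_{|t|\leq n}:
i\in\nn\Big\}.
\]
For each $n$ there are finitely many possible values of $c_n(X)$,
and we number them by positive integers. Then
$c=(c_n)_n:\sbs\to\nn^\nn$ is Borel. Hence $\{(X,c(X)):X\in A\}$ is
analytic, and so it is the range of a continuous map
$\beta\mapsto(X^\beta,c(X^\beta))$ on $\nn^\nn$. Let $S$ be the set of
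all sequences
\[
\sg=\big(\beta(n),c_n(X^\beta)\big)_{n\in\nn},\qquad\beta\in\nn^\nn,
\]
where $\nn\times\nn$ is identified with $\nn$. As the graph of a
continuous map, $S$ is closed. For $\sg$ as above, put
$X_\sg=X^\beta$ and $p^\sg_t=p_t(X_\sg)$.

Property (a) is \eqref{conv}. If $\sg|n=\tau|n$, then
$c_n(X_\sg)=c_n(X_\tau)$. Given $x\in B_{X_\sg}$, choose $u_i(X_\sg)$
within $2^{-n}$ of $x$, and then $x'=u_{i'}(X_\tau)$ with the same
rounded samples as $u_i(X_\sg)$. This proves (b).
\end{proof}

\section{Proof of the main results}

Let $A\subseteq\sd$ be analytic and non-empty, and apply Proposition
\ref{sample}. Put $p^\sg_a=a$ for $a\in\Delta$. With
$\nn\cup\{\infty\}$ the one-point compactification of $\nn$, consider
the compact metrizable spaces
\[
L=(\nn\cup\{\infty\})^\nn\quad\text{and}\quad K=L\times\Delta.
\]
For $\sg,\tau\in L$, let
\[
\ell(\sg,\tau)=\sup\{n\geq0:\sg(i)=\tau(i)<\infty\text{ for all }
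i\leq n\}\in\{0,1,\dots,\infty\}.
\]
The function $\ell$ is symmetric. It is separately continuous,
because $\{\tau:\ell(\sg,\tau)\geq n\}$ is clopen for every $\sg$ and
every finite $n$. For $\sg\in S$ and $x\in X_\sg$, define
\begin{equation}\label{T}
(T_\sg x)(\tau,a)=x\big(p^\sg_{a|\ell(\sg,\tau)}\big),
\qquad(\tau,a)\in K.
\end{equation}
Since $p^\sg_t\in[t]$, the map
$(\tau,a)\mapsto p^\sg_{a|\ell(\sg,\tau)}$ is continuous from $K$ to
$\Delta$. It is onto, as it sends $(\sg,a)$ to $a$. Thus
$T_\sg:X_\sg\to C(K)$ is a linear isometric embedding. Put
\[
W=\bigcup_{\sg\in S}T_\sg(B_{X_\sg})\subseteq B_{C(K)}.
\]

For $m\in\nn$, let $\pi_m:K\to K$ keep the first $m$ terms of $\tau$
and of $a$, and replace their remaining terms by $\infty$ and by $0$
respectively. Each $\pi_m$ is continuous, and $Q=\bigcup_m\pi_m(K)$
is countable. The functions
\[
\eta_m(z)=\sup_{w\in W}|w(z)-w(\pi_mz)|,\qquad z\in K,
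\]
are lower semicontinuous and bounded by $2$.

\begin{lem}\label{key}
For every $z\in K$ we have $\lim_m\eta_m(z)=0$.
\end{lem}

\begin{proof}
Let $z=(\tau,a)$ and $w=T_\sg x\in W$, and put $n=\ell(\sg,\tau)$. If
$n\leq m$, then $w(z)=w(\pi_mz)$. If $n>m$, then
\begin{equation}\label{diff}
w(z)-w(\pi_mz)=x(p^\sg_{a|n})-x(p^\sg_{a|m}).
\end{equation}
Suppose that $\tau\notin S$. As $S$ is closed in $\nn^\nn$, we have
$\sup_{\sg\in S}\ell(\sg,\tau)<\infty$, so $\eta_m(z)=0$ for large
$m$.

Suppose that $\tau\in S$. By (b), the right side of \eqref{diff} is
within $2^{2-m}$ of $x'(p^\tau_{a|n})-x'(p^\tau_{a|m})$ for some
$x'\in B_{X_\tau}$. (If $n=\infty$, then $\sg=\tau$ and we take
$x'=x$.) Therefore
\[
\eta_m(z)\leq2^{2-m}+2\sup_{n\geq m}d_{X_\tau}(p^\tau_{a|n},a),
\]
which tends to $0$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $A\neq\varnothing$. In both parts $A\subseteq\sd$,
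so the construction above applies. Let $Y$ be the interpolation space
of $(C(K),W)$. Since $T_\sg(B_{X_\sg})\subseteq W\subseteq B_{C(K)}$,
we have
\[
\|T_\sg x\|_n=\frac{\|x\|}{2^n+2^{-n}}\qquad(x\in X_\sg,\ n\in\nn).
\]
So a constant multiple of $T_\sg$ embeds $X_\sg$ isometrically in $Y$.

\medskip
\noindent\emph{The dual of $Y$ is separable.} Let $\mu\in C(K)^*$,
and let $\mu_m$ be the image of the measure $\mu$ under $\pi_m$.
Every $y\in B_Y$ has $\|y\|_n\leq1$ for all $n$, and hence
\begin{align*}
\|J^*(\mu-\mu_m)\|
&\leq2^n\sup_{w\in W}|(\mu-\mu_m)(w)|+2^{-n}\|\mu-\mu_m\|\\
&\leq2^n\int_K\eta_m\,d|\mu|+2^{1-n}\|\mu\|.
\end{align*}
By Lemma \ref{key} and dominated convergence, the integral tends to
$0$ as $m\to\infty$. Since $n$ is arbitrary, $J^*\mu_m\to J^*\mu$ in
norm. Each $\mu_m$ is carried by $Q$, and $J^*$ has dense range. So
the countable set $\{J^*\delta_q:q\in Q\}$ spans a dense subspace of
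$Y^*$. This proves (2), and shows that $Y$ is separable.

\medskip
\noindent\emph{If $A\subseteq\refl$, then $Y$ is reflexive.} By Lemma
\ref{dfjp} and the theorems of Krein and Eberlein--\v Smulian, it is
enough to find a weakly convergent subsequence of any sequence
$w_k=T_{\sg_k}x_k$ in $W$. By dominated convergence, it is enough to
find a subsequence converging pointwise to a continuous function.

Passing to a subsequence, we may assume that $\sg_k\to\sg$ in $L$ and
that $y_t=\lim_kx_k(p^{\sg_k}_t)$ exists for every $t\in2^{<\nn}$. As
$\ell(\sg_k,\tau)\to\ell(\sg,\tau)$, we get
\begin{equation}\label{lim}
\lim_kw_k(\tau,a)=y_{a|\ell(\sg,\tau)}\quad\text{whenever }
\ell(\sg,\tau)<\infty.
\end{equation}
If some term of $\sg$ is $\infty$, then \eqref{lim} holds on all of
$K$. Its right side is then locally constant, and we are done.

Otherwise $\sg\in S$, since $S$ is closed in $\nn^\nn$, and
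$\ell(\sg_k,\sg)\to\infty$. Applying (b) with
$n=\min\{k,\ell(\sg_k,\sg)\}$ for large $k$, we obtain
$x'_k\in B_{X_\sg}$ such that $x'_k(p^\sg_t)\to y_t$ for every $t$.
As $X_\sg$ is reflexive, $(x'_k)$ has a weak cluster point
$x\in B_{X_\sg}$, and $x(p^\sg_t)=y_t$ for every $t$. Put
$w=T_\sg x\in W$. By \eqref{lim}, $w_k\to w$ at every point of $Q$.
Hence, for all $z\in K$ and $m\in\nn$,
\[
\limsup_k|w_k(z)-w(z)|\leq2\eta_m(z).
\]
By Lemma \ref{key}, $w_k\to w$ pointwise on $K$. This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The class in (1) is a Borel subset of $\sbs$ contained in $\sd$, by
\cite[Theorem 4.11]{B2}. The class in (2) is contained in $\refl$. It
is Borel because $X$ is uniformly convex exactly when for each $k$
there is $l$ such that, for all $i$ and $j$,
\[
\|u_i(X)-u_j(X)\|>1/k\ \Longrightarrow\ \|u_i(X)+u_j(X)\|\leq2-1/l.
\]
Now apply Theorem \ref{main}.
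\end{proof}

The universal spaces of \cite{DF} also have a shrinking basis. This
is not required for strong boundedness, but it can be recovered, with
isomorphic embeddings, by applying Zippin's theorem \cite{Z} to the
single space $Y$.

\end{document}
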